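# On Counting in Adjacent Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adjacent fragment of first-order logic, a common generalisation of fluted and two-variable logic, in the presence of counting quantifiers. Finite satisfiability is known to be undecidable already with three variables. We show that general satisfiability with three variables is 2‑NExpTime-complete. If periodic counting is permitted, the problem is $\Sigma^0_1$-complete, and hence not $\Sigma^1_1$-hard. Both upper bounds follow from a structure theorem: every satisfiable sentence has a model generated from a finite "seed". We also show that the guarded adjacent fragment with counting has an undecidable satisfiability problem, and that four variables are necessary and sufficient for this. These results answer the three questions posed by Kojelis (CSL 2025).

## 1 Introduction

The *adjacent fragment* $\mathcal{AF}$ [4] restricts the order of arguments in atoms. With variables numbered in the order of their quantification, the indices of consecutive arguments may differ by at most one. For example, using a counting quantifier, "Every route into an airport has at least two onward connections that can also be flown in reverse" becomes

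$$\forall x_1\forall x_2\Big(route(x_1x_2)\to\exists_{[\ge2]}x_3\big(conn(x_1x_2x_3)\wedge conn(x_3x_2x_1)\big)\Big).$$

The usual axiom of transitivity is not adjacent, because of its atom $r(x_1x_3)$.

The adjacent fragment subsumes the fluted and the two-variable fragments. Both remain decidable with threshold and even periodic counting [5, 13, 15]. Kojelis [13] showed that $\mathcal{AF}$ does not. With three variables and threshold counting, finite satisfiability is $\Sigma^0_1$-complete. With four variables, general satisfiability is $\Pi^0_1$-complete, and periodic counting raises this to $\Sigma^1_1$. That paper also announced that general satisfiability with three variables and threshold counting is decidable, and closed with three questions. We answer all of them.

1. *The complexity of the three-variable fragment with counting.* Satisfiability is 2‑NExpTime-complete (Theorem 12). The upper bound allows equality, predicates of any arity and thresholds written in binary.
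2. *Whether periodic counting gives $\Sigma^1_1$-hardness.* The case left open in [13] is that of three variables. There the problem is $\Sigma^0_1$-complete (Theorem 7).
3. *Whether guards restore decidability.* They do not, already with four variables (Theorem 14).

| | $\mathcal{AF}^3$ | guarded $\mathcal{AF}^k$ | $\mathcal{AF}^k$ |
|---|---|---|---|
| counting | $\Sigma^0_1$ [13] / 2‑NExpTime (Th. 12) | $\Sigma^0_1$ / $\Pi^0_1$ (Th. 14) | $\Sigma^0_1$ / $\Pi^0_1$ [13] |
| periodic | $\Sigma^0_1$ [13] / $\Sigma^0_1$ (Th. 7) | $\Sigma^0_1$ / $\Sigma^1_1$ (Th. 14) | $\Sigma^0_1$ / $\Sigma^1_1$ [13] |

*Table 1. Classes for which finite / general satisfiability is complete. Here $k\ge4$.*

In Section 3 we reduce three-variable satisfiability to labelling a complete graph subject to semilinear constraints on degrees. Section 4 shows that such graphs can be generated from finite seeds. Without periodic counting, a seed of triply exponential size suffices. Section 5 saves one exponential by verifying that a seed exists without writing it down. Section 6 gives the matching lower bound, and Section 7 treats guards.

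Several ideas come from earlier work. Lemma 4 adapts Pratt-Hartmann's analysis of two-variable logic with counting [15], and Lemma 3 rests on a theorem of Benedikt, Kostylev and Tan [5]. Seeds are descendants of the kings and court of [9]. Section 5 uses the Steinitz lemma in the manner of [7], and the detachment method of Baranyai and Hilton [1, 11]. Our reductions express arithmetic by bijections, as in [13]. The 2‑NExpTime lower bound, and nothing else, depends on a recent preprint of Barros, Cadilhac and Pérez [2]. The full guarded fragment with counting is undecidable with three variables [8], so adjacency moves that threshold by exactly one variable.

## 2 Preliminaries

Let $\mathbb N^*=\mathbb N\cup\{\aleph_0\}$, with cardinal arithmetic. For a vector $t$, let $\operatorname{supp}(t)$ and $\operatorname{Inf}(t)$ be its sets of non-zero and of infinite coordinates. Let $\|t\|$ be the sum of the absolute values of its finite entries. For $v\in(\mathbb N^*)^d$ and a finite set of *periods* $P\subseteq\mathbb N^d$, put

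$$L(v,P)=\Big\{v+\sum_{p\in P}z_p\,p\ \Big|\ z_p\in\mathbb N\Big\},\qquad L^*(v,P)=\Big\{v+\sum_{p\in P}z_p\,p\ \Big|\ z_p\in\mathbb N^*\Big\}.$$

We also write $L(v,P)$ when $v$ and the periods lie in $\mathbb Z^d$.

Signatures are relational and equality is available. An atom is *adjacent* if the indices of consecutive arguments differ by at most one. Formulas of *level* $k$ are Boolean combinations of adjacent atoms over $x_1,\dots,x_k$ and of formulas $\exists_{[\ge n]}x_{j+1}\,\psi$, where $j\le k$ and $\psi$ has level $j+1$. Sentences have level 0. This defines the language $\mathcal{AFC}$, in which $\forall$, $\exists$, $\exists_{[\le n]}$ and $\exists_{[=n]}$ are abbreviations.

The language $\mathcal{AFPC}$ also allows *periodic* quantifiers $\exists_{[n^{+p}]}$, which say that the number of witnesses is $n+ip$ for some $i\in\mathbb N$. In particular, $\exists_{[0^{+1}]}$ means "finitely many". A superscript $k$ restricts a language to the variables $x_1,\dots,x_k$.

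Numbers are written in binary. By the Löwenheim–Skolem theorem for $\mathcal L_{\omega_1,\omega}$, we need only consider countable structures. When a sentence $\varphi$ is fixed, *exponential* and *doubly exponential* mean bounded by $2^{q(|\varphi|)}$ and $2^{2^{q(|\varphi|)}}$, for a polynomial $q$ independent of $\varphi$. The following is proved in Appendix A.

**Lemma 1.** *From an $\mathcal{AFPC}^3$-sentence one can compute in polynomial time an equisatisfiable sentence*

$$\forall x_1x_2x_3\,\beta\ \wedge\ \bigwedge_h\forall x_1x_2\,(\alpha_h\leftrightarrow Q_hx_3\,\gamma_h),\tag{1}$$

*where $\beta,\alpha_h,\gamma_h$ are quantifier-free and adjacent, and the $Q_h$ are counting quantifiers. For an $\mathcal{AFC}^3$-sentence one can obtain instead, with ternary predicates $f_h$,*

$$\forall x_1x_2x_3\,\beta\ \wedge\ \bigwedge_h\forall x_1x_2\Big(\big(\alpha_h\to\exists_{[\ge n_h]}x_3\,f_h(x_1x_2x_3)\big)\wedge\exists_{[\le n_h]}x_3\,f_h(x_1x_2x_3)\Big).\tag{2}$$

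We use three facts from integer programming. In the first two, the vectors lie in $\mathbb Z^d$ and have entries of absolute value at most $C$, where $C\ge1$.

- **(F1)** A finite sequence of vectors with sum zero can be reordered so that the entries of all partial sums have absolute value at most $dC$ [10]. By the pigeonhole principle, it can therefore be partitioned into zero-sum subsequences of length at most $(2dC+1)^d$.
- **(F2)** Every $\mathbb N$-linear combination of a set of vectors is an $\mathbb N$-linear combination of at most $2d\log_2(4dC)$ of them [6].
- **(F3)** The incidence matrix of the union of two laminar families is totally unimodular [16, Ch. 41]. A family of sets is *laminar* if any two members are nested or disjoint.

## 3 Stars and Networks

Fix a sentence $\varphi$ of the form (1) or (2). The *type* of a tuple records the equalities between its entries. It also records the truth value of every ground atom obtained from an atom of $\varphi$ by substituting entries for variables, in any way. There are exponentially many types of tuples of length at most three.

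A *link* is a type of a pair of distinct elements. Let $\Lambda$ be the set of links and $d=|\Lambda|$. Write $\lambda^{-1}$ for the link of the reversed pair.

A *network* is a non-empty countable set with a label $\ell(a,c)\in\Lambda$ for all $a\ne c$, such that $\ell(c,a)=\ell(a,c)^{-1}$. The *profile* of $a$ is the vector $\pi_a\in(\mathbb N^*)^\Lambda$ given by $\pi_a(\lambda)=|\{c\mid\ell(a,c)=\lambda\}|$. An *$S$-network* is one whose profiles all lie in $S$. Every structure induces a network.

A *star* is a structure with a distinguished element $o$, its *centre*, in which all conjuncts of $\varphi$ hold when $x_2$ is fixed to be $o$. Let $S_\varphi$ be the set of profiles of centres of stars.

**Lemma 2.** *The sentence $\varphi$ is satisfiable if and only if there is an $S_\varphi$-network.*

*Proof.* A model of $\varphi$ is a star for every choice of centre. Conversely, take an $S_\varphi$-network on $A$. For each $o\in A$ choose a star $\mathfrak B_o$ whose centre has profile $\pi_o$. After renaming, it has domain $A$ and centre $o$, and each pair $(o,a)$ with $a\neq o$ has type $\ell(o,a)$.

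Call a ground atom *$o$-central* if it arises from an atom of $\varphi$ by a substitution with $x_2\mapsto o$. Suppose an atom is both $o$-central and $o'$-central, where $o\ne o'$. By adjacency, any two consecutive distinct arguments include $o$, and likewise $o'$. So either all arguments lie in $\{o,o'\}$, or all equal a single element $a$. In the first case $\mathfrak B_o$ and $\mathfrak B_{o'}$ agree on the atom, because $\ell(o',o)=\ell(o,o')^{-1}$. In the second case both agree with $\mathfrak B_a$, for the same reason.

Hence some structure on $A$ agrees with each $\mathfrak B_o$ on all $o$-central atoms. It is a model of $\varphi$. ∎

Once the centre is fixed, only two variables remain. In a star, let the *sort* of $a$ be the type of $(a,o)$. For $a\ne c$, let the *bond* from $a$ to $c$ be the type of $(a,o,c)$. A bond $\mu$ determines the sorts of its ends and the opposite bond $\mu^{-1}$.

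Conversely, suppose we assign sorts and bonds on a set so that exactly one element has a sort asserting $a=o$, bonds agree with the sorts of their ends, and opposite bonds are mutually inverse. Then some structure realises the assignment. Indeed, a recorded atom with two distinct arguments other than $o$ is governed by a single pair, and every other recorded atom is governed by a sort. The bonds to $o$ make all sorts agree on the atoms with no argument other than $o$.

**Lemma 3.** *For $\varphi$ of the form (1), one can compute a finite set $\mathcal L$ such that $S_\varphi=\bigcup_{(v,P)\in\mathcal L}L(v,P)$.*

*Proof.* Take a unary predicate for each sort and a binary predicate for each bond. By the preceding paragraph, being a star is expressed by a two-variable sentence with periodic counting.

For any such sentence, Benedikt, Kostylev and Tan [5] compute an existential Presburger formula over $\mathbb N^*$ that defines the vectors of cardinalities of 1-types in its countable models. The profile of the centre consists of sums of these cardinalities, so $S_\varphi$ is defined by such a formula too. Distinguish cases according to which variables are infinite. In each case the finite coordinates range over a Presburger-definable set, and such sets are effectively semilinear. ∎

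Without periodic counting we obtain bounds, and periods may be repeated infinitely often.

**Lemma 4.** *For $\varphi$ of the form (2), there is a set $\mathcal L$ such that*

$$S_\varphi=\bigcup_{(v,P)\in\mathcal L}L(v,P)=\bigcup_{(v,P)\in\mathcal L}L^*(v,P).$$

*In each pair, $|P|$ is exponential and the norms of $v$ and of the periods are doubly exponential. Hence $|\mathcal L|$ is doubly exponential. Each pair has a certificate of the inclusion $L^*(v,P)\subseteq S_\varphi$ that can be checked in doubly exponential time.*

*Proof.* Put $Z=2+\sum_hn_h$. A bond from $a$ to $c$ is a *message* if it makes some $f_h(a,o,c)$ true. A message is *invertible* if its inverse is also a message. A bond is *silent* if neither it nor its inverse is a message. In a star, each element sends fewer than $Z$ messages.

*Colours and records.* Given a star, use $Z^2+1$ colours to distinguish any two elements joined by a chain of one or two invertible messages. From now on, sorts and bonds include the colours of the elements. If a sort has fewer than $3Z$ elements, give these distinct second colours. Each realised sort is now *singular*, with one element, or *plural*, with at least $3Z$. The numbers of possible sorts and bonds remain exponential.

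Any two plural sorts, equal or not, are joined by a silent bond. To see this, take $3Z$ elements of each. There are more pairs than messages, since $9Z^2>6Z^2$ and $\binom{3Z}{2}>3Z^2$.

The *record* $r$ of an element consists of its sort, its bonds to all other elements of singular sorts, and the number $r(\mu)$ of times it sends each message $\mu$ to a plural sort. There are doubly exponentially many records. A record determines whether the counting conjuncts of (2) hold at its element.

*Schemes.* A *scheme* lists singular and plural sorts, one record $r_s$ for each singular sort $s$, a set $R$ of records of plural sorts, and a silent bond for each unordered pair of plural sorts, equal or not. We require the following.

- Exactly one listed sort asserts $a=o$, and it is singular.
- All bonds agree with the sorts of their ends, and opposite bonds between singular sorts are mutually inverse.
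- All sorts satisfy $\beta(a,o,a)$, and all bonds satisfy $\beta(a,o,c)\wedge\beta(c,o,a)$.
- Every record satisfies the counting conjuncts. It has at most one invertible message to each sort, and none to its own sort.

To a scheme we attach the following equations, in unknowns $w_r$ for $r\in R$ and $w_s$ for plural $s$:

$$\begin{aligned}
\sum_{r\text{ of sort }s}w_r&=3Z+w_s&&\text{for each plural sort }s,\\
\sum_{r\text{ with bond }\mu^{-1}\text{ to }s}w_r&=r_s(\mu)&&\text{for each message $\mu$ from a singular sort $s$ to a plural sort},\\
\sum_r r(\mu)\,w_r&=\sum_r r(\mu^{-1})\,w_r&&\text{for each invertible message $\mu$ between plural sorts}.
\end{aligned}$$

There are exponentially many equations, with coefficients at most $3Z$. Every star yields a scheme and a solution $w$ over $\mathbb N^*$. The profile of its centre is $g+Hw$, where $g$ counts the singular elements other than $o$ and $H$ is a 0–1 matrix. Both depend only on the scheme.

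Conversely, every solution $w$ yields a star whose centre has profile $g+Hw$. Take one element for each singular sort and $w_r$ elements for each $r\in R$, and assign bonds as follows.

1. Bonds involving singular elements are read off the records. By the second group of equations, singular elements send the right messages.
2. For each pair $\{\mu,\mu^{-1}\}$ of invertible messages between plural sorts, match the senders of $\mu$ bijectively with the senders of $\mu^{-1}$. The third group of equations permits this. By the last requirement on schemes, no element is matched with itself and no pair is matched twice.
3. Split each plural sort into three parts, indexed modulo 3 and of size at least $Z$. An element in part $j$ sends its non-invertible messages for a plural sort to distinct elements in part $j+1$ of that sort, avoiding its partner from step 2. No pair is used in both directions.
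4. All remaining pairs receive the listed silent bonds.

Every element now has its intended record, so the result is a star.

*Decomposing a solution.* Fix the solution $w$ given by a star. Discard the equations whose sides are infinite. They stay true as long as the infinite unknowns stay infinite. The remaining equations form an integer system $Aw=c$ in the finite unknowns.

Apply (F1) to the sequence consisting of $-c$ and the columns of $A$, each repeated as often as $w$ prescribes. The part containing $-c$ gives a vector $w^0$ with $Aw^0=c$. The other parts give vectors $w^i$ with $Aw^i=0$. All have doubly exponential norm. On the infinite unknowns, extend $w^0$ by $\aleph_0$ and the other $w^i$ by $0$. Then $w=w^0+\sum_{i\ge1}w^i$, and $w^0+\sum_{i\ge1}z_iw^i$ is a solution for all $z_i\in\mathbb N^*$.

Put $v=g+Hw^0$ and $P=\{Hw^i\mid i\ge1\}$. The profile of the centre lies in $L(v,P)$, and $L^*(v,P)\subseteq S_\varphi$. By (F2), both statements remain true for some exponentially large subset of $P$. Let $\mathcal L$ consist of the pairs obtained in this way from all stars. A certificate consists of the scheme, $w^0$, and one $w^i$ for each retained period. ∎

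## 4 Finite Seeds of Infinite Models

Let $S\subseteq(\mathbb N^*)^\Lambda$. A *seed for $S$* consists of:

- a finite network, partitioned into possibly empty sets $K$ (*kings*), $W$ (*court*) and $Y$ (*templates*);
- a set $G\subseteq\Lambda$ closed under inverses;
- a *target* $t_a\in S$ for each element $a$;
- for each $y\in Y$, a vector $u_y\in\mathbb N^\Lambda$ with $\operatorname{supp}(u_y)\subseteq G$ and $t_y+ju_y\in S$ for all $j\in\mathbb N$.

Write $X=K\cup W$. Let $\pi_a^X$ count the links from $a$ into $X$, and let $D_a=\{\lambda\mid\pi_a^X(\lambda)<t_a(\lambda)\}$. Note that $\operatorname{Inf}(t_a)\subseteq D_a$. We require:

- **(S1)** $\pi_a^X\le t_a$ for all $a$.
- **(S2)** $\ell(x,y)\in\operatorname{Inf}(t_x)$ for all $x\in X$ and $y\in Y$.
- **(S3)** For $x\in K$, every $\lambda\in D_x$ equals $\ell(x,y)$ for some $y\in Y$.
- **(S4)** $D_x\subseteq G$ for all $x\in W$, and $\bigcup_{y\in Y}D_y=G$.
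- **(S5)** For all $y,y'\in Y$, equal or not, some $\lambda\in\operatorname{Inf}(t_y)$ has $\lambda^{-1}\in\operatorname{Inf}(t_{y'})\cup\operatorname{supp}(u_{y'})$.

The set $X$ will be kept, and the templates will be copied infinitely often. The vectors $u_y$ allow degrees that are finite but unbounded, such as the numbers of predecessors in $(\mathbb N,<)$.

**Lemma 5.** *If there is a seed for $S$, then there is an $S$-network.*

*Proof.* If $Y=\emptyset$, then all $D_x$ are empty and $X$ is an $S$-network. Otherwise start with $X$ and add elements one at a time, using two operations.

*Copying $y'\in Y$.* Suppose $j$ elements have been added so far. Add an element $a$ with target $t_{y'}+ju_{y'}$, linked to $X$ exactly as $y'$ is. For each earlier copy $c$ of a template $y$, let $\ell(c,a)$ be the link given by (S5) for $y,y'$.

*Serving $(c,\lambda)$.* Here $c\notin K$ is already present, $\lambda\in G$, and $c$ has fewer $\lambda$-links than its target demands. By (S4), choose $y'$ with $\lambda^{-1}\in D_{y'}$. Copy $y'$, but change $\ell(c,a)$ to $\lambda$.

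We claim that no element ever exceeds its target, and that elements outside $K$ always meet their targets on links outside $G$.

An old element acquires one link, which is either the served link or one for which its target is infinite. If the element is outside $K$, this link lies in $G$, by (S4).

Now consider the new element $a$. Its links copied from $y'$, together with the served link, are bounded by $t_{y'}$, by (S1) and the choice of $y'$. It has at most $j$ further links, all in $\operatorname{Inf}(t_{y'})\cup\operatorname{supp}(u_{y'})$, so its target accommodates them. These further links, the served link and the link it replaces all lie in $G$. Outside $G$, the profile of $a$ is therefore $\pi^X_{y'}$, which equals its target there. This proves the claim.

Schedule the operations so that every template is copied infinitely often, and every pair $(c,\lambda)$ is considered infinitely often and served whenever it is eligible. In the limit, elements outside $K$ meet their targets. So do the kings, by (S2) and (S3). ∎

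For the converse, let $S=\bigcup_{(v,P)\in\mathcal L}L(v,P)$ with $\mathcal L$ finite. Fix an integer $M$ such that

$$M\ge9,\qquad M\ge2^d,\qquad M\ge\sum_{(v,P)\in\mathcal L}|P|,\qquad M\ge\|v\|+\sum_{p\in P}\|p\|\quad\text{for all }(v,P)\in\mathcal L.$$

**Lemma 6.** *Suppose there is an $S$-network.*

1. *There is a seed for $S$ in which, for each $y\in Y$, some $(v,P)\in\mathcal L$ has $t_y\in L(v,P)$ and $u_y\in L(0,P)$.*
2. *If $L^*(v,P)\subseteq S$ for all $(v,P)\in\mathcal L$, there is a seed for $S$ with all $u_y=0$ and at most $N=M^{(7M+7)^{d+1}}$ elements.*

*Proof.* For each element $a$ of the network, fix a *pair* $(v_a,P_a)\in\mathcal L$ and finite coefficients such that $\pi_a=v_a+\sum_{p\in P_a}z_{a,p}\,p$. Let $\nu_\lambda\in\mathbb N^*$ be the supremum of the sizes of matchings consisting of $\lambda$-edges. Clearly $\nu_\lambda=\nu_{\lambda^{-1}}$.

*The common construction.* In both parts we shall choose an inverse-closed set $G$ such that $\nu_\lambda$ is finite for all $\lambda\notin G$. Let $K$ consist of the endpoints of one maximum matching for each $\lambda\notin G$. Then all links between elements outside $K$ lie in $G$. Fix an integer $k\ge\max(|K|,1)$.

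If $G=\emptyset$, the network has at most $k+1$ elements. It is then itself a seed, with every element a king and $t_a=\pi_a$. So assume $G\ne\emptyset$.

For $a\notin K$, let $\hat u_a$ be the sum of the periods in $P_a$ whose support is contained in $G$. Every other period involves a link that $a$ can send only into $K$, so its coefficient is at most $k$. Hence

$$\text{the entries of $\pi_a$ outside }\operatorname{Inf}(v_a)\cup\operatorname{supp}(\hat u_a)\text{ sum to at most }Mk.\tag{3}$$

We shall choose targets $t_a\in S$ obtained from $\pi_a$ by raising some entries to $\aleph_0$. If $a\notin K$, only entries in $G$ will be raised. Say that $a$ *needs* $c$ if $t_a(\ell(a,c))$ is finite. Thus $a$ needs $\|t_a\|$ elements. Let $W$ be the set of elements outside $K$ needed by some king, and put $X=K\cup W$.

Finally, we shall choose a set of *good* elements, which lie outside $X$, are needed by no member of $X$, and satisfy the following.

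- **(G1)** Every $\lambda\in G$ equals $\ell(y,y')$ for some good $y,y'$.
- **(G2)** For every $x\in K$ and $\lambda\in\operatorname{Inf}(t_x)$, there are a king $x'$ with $\operatorname{Inf}(t_{x'})=\operatorname{Inf}(t_x)$ and a good $y$ with $\ell(x',y)=\lambda$.
- **(G3)** The condition in (S5) holds for all good $y,y'$.

These choices give a seed. For each instance of (G1), put a duplicate of $y$ into $Y$. For each instance of (G2), put in a duplicate of $y$ whose links to $x$ and $x'$ are exchanged. Duplicates inherit $t_y$ and $u_y$, and links within $Y$ are arbitrary. Then $|Y|\le d(k+1)$.

An exchange preserves $\pi_y^X$, so (S1) holds. Condition (S2) holds because no member of $X$ needs a good element and $\operatorname{Inf}(t_x)=\operatorname{Inf}(t_{x'})$. Every element needed by a king $x$ lies in $X$, so $D_x=\operatorname{Inf}(t_x)$, and (G2) gives (S3). If $a\notin K$ and $\lambda\notin G$, all $\lambda$-links of $a$ lead into $K$, so $\lambda\notin D_a$. Together with (G1), this gives (S4). Lastly, (G3) gives (S5).

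*Part 1.* Let $G=\{\lambda\mid\nu_\lambda=\aleph_0\}$, $t_a=\pi_a$ and $u_a=\hat u_a$. Call an element good if it lies outside $X$, is needed by no member of $X$, and shares its pair with infinitely many elements. All but finitely many elements are good. This gives (G1), and (G2) with $x'=x$.

For (G3), choose $Mk+1$ elements outside $K$ with the same pair as $y$. Together they need finitely many elements. Hence some further $a'\notin K$, with the same pair as $y'$, is needed by none of them. By (3), one of the chosen elements $a$ has $\ell(a',a)\in\operatorname{Inf}(v_{a'})\cup\operatorname{supp}(\hat u_{a'})$. The link $\ell(a,a')$ is as required.

*Part 2.* We use two gaps between small and large numbers. Put $T_0=M$ and $T_{i+1}=T_i^{7M+7}$, so that $T_{d+1}=N$. For some $i\le d$, no $\nu_\lambda$ lies in the interval $(T_i,T_{i+1}]$. Let $G=\{\lambda\mid\nu_\lambda>T_{i+1}\}$. As $|K|\le2dT_i$, we may take $k=MT_i$. For $a\notin K$ put
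$$t_a=\pi_a+\aleph_0\,\hat u_a,\qquad u_a=0.$$
Then $t_a\in S$ by hypothesis, and $\|t_a\|\le Mk$ by (3).

Next let $R=9(Mk)^2$, and note that $R\le T_i^7$. For each $(v,P)\in\mathcal L$ and $p\in P$, consider the largest coefficient $z_{x,p}$ of a king $x$ with pair $(v,P)$, taking $0$ if there is no such king. There are at most $M$ of these maxima. So for some $U\in\{1,R,\dots,R^M\}$, none lies in $(U,RU]$. Note that $RU\le T_{i+1}$.

For a king $x$, obtain $t_x$ by raising $z_{x,p}$ to $\aleph_0$ whenever the corresponding maximum exceeds $RU$. Then $t_x\in S$ and $\|t_x\|\le MU$, so $|W|\le MkU$. Kings with the same pair have the same set $\operatorname{Inf}(t_x)$.

Call $y$ good if it lies outside $X$, is needed by no member of $X$, and at least $6Mk$ elements $a\notin K$ have $\operatorname{Inf}(t_a)=\operatorname{Inf}(t_y)$. The number of elements that are not good is at most
$$k+MkU+(Mk)^2U+2^d\cdot6Mk\ \le\ RU.$$

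Condition (G1) follows because $\nu_\lambda>RU$ for $\lambda\in G$.

For (G2), let $\lambda\in\operatorname{Inf}(t_x)$. Either $v_x(\lambda)=\aleph_0$, or $\lambda$ lies in the support of a raised period. In both cases some king $x'$ with the same pair as $x$ has more than $RU$ links $\lambda$, and one of them leads to a good element.

For (G3), choose disjoint sets $B,B'$ outside $K$, each of size $3Mk$, whose members have targets with infinite coordinates $\operatorname{Inf}(t_y)$ and $\operatorname{Inf}(t_{y'})$ respectively. Of the $9(Mk)^2$ pairs in $B\times B'$, at most $6(Mk)^2$ have one member needing the other. The link of any remaining pair is as required.

The seed has at most $k+MkU+d(k+1)\le RU\le N$ elements. ∎

Given $\mathcal L$, seeds as in Lemma 6(1) are finite objects whose defining conditions are decidable. By Lemmas 1–3, 5 and 6, a search for such a seed succeeds exactly on the satisfiable $\mathcal{AFPC}^3$-sentences. Since the problem is $\Sigma^0_1$-hard [13, Sec. 5], we obtain the following.

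**Theorem 7.** *The satisfiability problem for $\mathcal{AFPC}^3$ is $\Sigma^0_1$-complete.*

## 5 Verifying Seeds Succinctly

For $\mathcal{AFC}^3$, Lemma 4 lets us take $M$ doubly exponential. The bound $N$ is then triply exponential, but has only doubly exponentially many bits. We show that a seed can be made to realise few profiles, and that the existence of a finite network with few profiles can be checked numerically.

In the next two lemmas, $\Lambda$ may be any set of $d$ labels with an involution.

**Lemma 8.** *Suppose a finite network is partitioned into classes. Suppose the profiles in class $i$ lie in $L(v_i,P_i)\subseteq\mathbb Z^\Lambda$, where all periods have entries of absolute value at most $C$, with $C\ge1$. Put $\Delta=(2dC+1)^d$. Then the links can be reassigned so that the profiles in each class $i$ still lie in $L(v_i,P_i)$ and take at most $(\Delta+1)^{|P_i|}$ values.*

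*Proof.* Consider all assignments of links and of coefficients $z_{a,p}\in\mathbb N$ such that $\pi_a=v_i+\sum_pz_{a,p}\,p$ for each $a$ in class $i$. Choose one minimising $\sum_{a,p}z_{a,p}^2$. It suffices to show that, for $a,b$ in one class, every difference $\delta_p=z_{a,p}-z_{b,p}$ satisfies $|\delta_p|\le\Delta$.

Suppose $|\delta_q|>\Delta$. Writing $\mathbf e_\lambda$ for the unit vectors, form the sequence consisting of:

- $\mathbf e_{\ell(b,c)}-\mathbf e_{\ell(a,c)}$ for each $c\notin\{a,b\}$;
- $\mathbf e_{\ell(b,a)}-\mathbf e_{\ell(a,b)}$;
- $|\delta_p|$ copies of $\operatorname{sign}(\delta_p)\,p$ for each period $p$.

Its sum is $\pi_b-\pi_a+\sum_p\delta_p\,p=0$. By (F1), some zero-sum subsequence of length at most $\Delta$ contains one of the copies belonging to $q$. Its terms of the third sort sum to $\sum_p\delta'_p\,p$, where each $\delta'_p$ lies between $0$ and $\delta_p$. For $p=q$ it lies strictly between them.

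For every term of the first sort in the subsequence, exchange $\ell(a,c)$ and $\ell(b,c)$, together with their inverses. If the second term occurs, reverse the link between $a$ and $b$. The profile of $a$ decreases by $\sum_p\delta'_p\,p$, that of $b$ increases by the same vector, and no other profile changes.

The new coefficients $z_{a,p}-\delta'_p$ and $z_{b,p}+\delta'_p$ are non-negative. The sum of squares falls by $2\sum_p\delta'_p(\delta_p-\delta'_p)>0$, contradicting minimality. ∎

**Lemma 9.** *Let $\pi_1,\dots,\pi_m\in\mathbb N^\Lambda$ and $n_1,\dots,n_m\ge1$. There is a network partitioned into sets of sizes $n_1,\dots,n_m$, in which all elements of the $i$th set have profile $\pi_i$, if and only if there are numbers $e_{ij}(\lambda)\in\mathbb N$ such that*

- *$e_{ij}(\lambda)=e_{ji}(\lambda^{-1})$, and $e_{ii}(\lambda)$ is even when $\lambda=\lambda^{-1}$;*
- *$\sum_\lambda e_{ij}(\lambda)$ equals $n_in_j$ if $i\ne j$, and $n_i(n_i-1)$ if $i=j$;*
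- *$\sum_je_{ij}(\lambda)=n_i\pi_i(\lambda)$.*

*Proof.* For necessity, count the ordered pairs with link $\lambda$ from the $i$th set to the $j$th.

Conversely, the numbers describe a multigraph with loops on the vertices $1,\dots,m$, in which the two halves of each edge carry mutually inverse labels. Give vertex $i$ the weight $n_i$ and the profile $\pi_i$. The multigraph has three properties: distinct vertices $i,j$ are joined by $n_in_j$ edges, vertex $i$ has $\binom{n_i}2$ loops, and $n_i\pi_i(\lambda)$ half-edges at $i$ are labelled $\lambda$.

Suppose $n_i\ge2$. We seek a set of half-edges at $i$ containing

- exactly $\pi_i(\lambda)$ halves labelled $\lambda$, for each $\lambda$;
- exactly $n_j$ halves of edges to $j$, for each $j\ne i$;
- exactly $n_i-1$ halves of loops, and at most one half of each loop.

Giving every half-edge at $i$ the value $1/n_i$ is a fractional solution. The sets constrained by the first item form one laminar family, and those constrained by the other two form another. By (F3), there is a 0–1 solution.

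Move the chosen halves to a new vertex with weight 1 and profile $\pi_i$, and decrease $n_i$ by one. The three properties are preserved. Repeat until all weights are 1. The multigraph is then the required network. ∎

Now fix $\varphi$ of the form (2), take $\mathcal L$ from Lemma 4, and consider a seed for $S_\varphi$ with all $u_y=0$. Refine each link by two bits, which say whether each of its ends lies in $Y$. Inversion exchanges the bits. There are $4d$ refined links. The refined profile of $a$ consists of $\pi_a^X$ and the analogous vector $\pi_a^Y$, placed in the coordinates whose first bit is correct for $a$.

The *kind* of $a$ consists of its part ($K$, $W$ or $Y$), a pair $(v,P)\in\mathcal L$ with $t_a\in L(v,P)$, and the sets $D=D_a$ and $E=\operatorname{supp}(\pi_a^Y)$. We only consider kinds with $\operatorname{Inf}(v)\subseteq D$. There are doubly exponentially many. Since $\operatorname{Inf}(t_a)=\operatorname{Inf}(v)$, conditions (S2)–(S5) depend only on $G$ and on which kinds occur.

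A refined profile *fits* a kind if it is placed correctly for the part, has $\operatorname{supp}(\pi^Y)=E$, and satisfies $\pi^X\le t$ for some $t\in L(v,P)$, with strict inequality exactly on $D$. The last two requirements say that, for some natural numbers $z_p,s_\lambda,s'_\lambda$,

$$\pi^X(\lambda)=\begin{cases}v(\lambda)+\sum_pz_p\,p(\lambda)&\lambda\notin D,\\ v(\lambda)+\sum_pz_p\,p(\lambda)-1-s_\lambda&\lambda\in D\setminus\operatorname{Inf}(v),\\ s_\lambda&\lambda\in\operatorname{Inf}(v),\end{cases}\qquad \pi^Y(\lambda)=\begin{cases}1+s'_\lambda&\lambda\in E,\\0&\lambda\notin E.\end{cases}$$

So the fitting profiles are the non-negative members of a set $L(v',P')\subseteq\mathbb Z^{4d}$. It has at most $|P|+2d$ periods, with entries of absolute value at most $M$.

Conversely, take any finite refined network whose elements are assigned kinds that they fit, where the set of assigned kinds satisfies (S2)–(S5). This network is a seed. Fitting supplies the targets and (S1). It also makes the first bit of every link correct, and inversion then makes the second bit correct.

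The decision procedure is as follows.

1. Guess $G$ and a non-empty set of kinds, with certificates for their pairs. Check the certificates and (S2)–(S5).
2. For each kind, guess a non-empty list of at most $(\Delta+1)^{|P|+2d}$ refined profiles, where $\Delta=(8dM+1)^{4d}$. Guess a positive multiplicity for each profile. All entries and multiplicities are at most $N$.
3. Verify that each profile fits its kind. This is an instance of integer linear feasibility, which is in NP.
4. Guess numbers $e_{ij}(\lambda)\le N^2$ and check the conditions of Lemma 9.

All lists have doubly exponential length, and all numbers have doubly exponentially many bits. If the procedure accepts, Lemma 9 provides a seed, so $\varphi$ is satisfiable by Lemmas 5 and 2. If $\varphi$ is satisfiable, Lemmas 2, 4 and 6(2) provide a seed with at most $N$ elements. Applying Lemma 8 to it, with kinds as classes, gives an accepting run.

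**Theorem 10.** *The satisfiability problem for $\mathcal{AFC}^3$ is in 2‑NExpTime.*

## 6 Counting With Large Numbers

A *simple system* is a finite set of equations of the forms $u_1=1$, $u_1+u_2=u_3$ and $u_1\cdot u_2=u_3$, where the unknowns need not be distinct. In [13], solvability over $\mathbb N^*$ is set aside with a reference to an NP bound. The NP bound of [12], however, concerns a single equation. Systems are harder, because repeated squaring can impose large finite bounds.

We use two results on existential sentences of Presburger arithmetic with divisibility, that is, of $(\mathbb Z,0,1,+,<,\mid)$. Deciding their truth is NExpTime-hard under polynomial-time reductions [2]. A true sentence has witnesses with exponentially many bits [14].

**Lemma 11.** *Solvability of simple systems over $\mathbb N^*$ is NExpTime-hard.*

*Proof.* Take such a sentence and push negations to the atoms. Replace $a\mid b$ by $\exists c\,(b=ac)$, and its negation by
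$$(a=0\wedge b\ne0)\ \vee\ \exists c\,\exists r\,(b=ac+r\wedge0<r\wedge r^2<a^2).$$
Express inequalities by non-negative slack unknowns, disjunctions by products, and conjunctions by sums of squares. Represent integers as differences of natural numbers, and introduce unknowns for all subterms.

This gives, in polynomial time, a simple system that is solvable over $\mathbb N$ exactly when the sentence is true. By [14], if it is solvable then it has a solution bounded by $B=2^{2^m}$, for a polynomially bounded $m$. Define $B$ from $1+1$ by $m$ squarings. For every original unknown $u$, add an equation $u+u'=B$ with $u'$ fresh. Every solution over $\mathbb N^*$ is now finite. ∎

Let $J$ be a language in 2‑NExpTime. By padding and Lemma 11, a deterministic exponential-time machine maps each word $w$ to a simple system $\mathcal E_w$ that is solvable over $\mathbb N^*$ exactly when $w\in J$. We describe $\mathcal E_w$ by a sentence of polynomial size.

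The *code* of an equation consists of its form and three binary names of unknowns. For $u_1=1$ we repeat the name three times. Codes have a fixed polynomial length, so any element $x$ can carry one in unary predicates. Write $u_j(x)$ for its $j$th name, and $\mathit{one}(x)$, $\mathit{plus}(x)$, $\mathit{times}(x)$ for its form. Write $x\sim y$ when two elements carry the same code. These tests, and comparisons of names, are Boolean combinations of unary atoms.

Let the machine output the codes in consecutive blocks with marked first cells. Describe its computation by the usual encoding of an exponential tiling, relativised to a unary predicate. Elements carry binary coordinates, $\exists$- and $\forall\exists$-sentences make all coordinates occur, and $\forall\forall$-sentences enforce the tiles. Let $\mathit{Eq}$ hold of the marked cells in the last row. Further $\forall\forall$-sentences copy each output block into the code carried by its marked cell.

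The resulting $\mathcal{AF}^2$-sentence is computable in polynomial time and has a finite model. In all its models, the codes of the $\mathit{Eq}$-elements are exactly those of $\mathcal E_w$.

Take pairwise disjoint unary predicates $V,C_1,C_2,C_3$. The value of an unknown $u$ will be the number of $V$-elements $y$ with $u_1(y)=u$. For $e\in\mathcal E_w$, let $C_{e,j}$ be the set of $C_j$-elements with code $e$. For $j=1,2,3$ we add

$$\begin{aligned}
&\forall z\Big(C_j(z)\to\exists_{[=1]}y\,\big(V(y)\wedge u_1(y){=}u_j(z)\wedge F(yz)\big)\Big),\\
&\forall xy\Big(\mathit{Eq}(x)\wedge V(y)\wedge u_1(y){=}u_j(x)\to\exists_{[=1]}z\,\big(C_j(z)\wedge x\sim z\wedge F(yz)\big)\Big).
\end{aligned}$$

These make $|C_{e,j}|$ equal to the value of the $j$th unknown of $e$. To enforce the equations, abbreviate

$$\begin{aligned}
\Sigma&:=(C_1(x)\vee C_2(x))\wedge C_3(y)\wedge x\sim y\wedge R(xy),\\
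\Pi&:=C_1(x)\wedge C_2(y)\wedge C_3(z)\wedge x\sim y\wedge y\sim z\wedge P(xyz),
\end{aligned}$$

and add

$$\begin{aligned}
&\forall x\big(\mathit{Eq}(x)\wedge\mathit{one}(x)\to\exists_{[=1]}y\,(C_1(y)\wedge x\sim y)\big),\\
&\forall x\big(\mathit{plus}(x)\wedge(C_1(x)\vee C_2(x))\to\exists_{[=1]}y\,\Sigma\big),\\
&\forall y\big(\mathit{plus}(y)\wedge C_3(y)\to\exists_{[=1]}x\,\Sigma\big),\\
&\forall xy\big(\mathit{times}(x)\wedge C_1(x)\wedge C_2(y)\wedge x\sim y\to\exists_{[=1]}z\,\Pi\big),\\
&\forall z\big(\mathit{times}(z)\wedge C_3(z)\to\exists_{[=1]}y\,\exists x\,\Pi\big),\qquad\forall zy\,\exists_{[\le1]}x\,\Pi.
\end{aligned}$$

When its variables are numbered in the order of quantification, each sentence lies in $\mathcal{AFC}^3$.

If $e$ is a sum, $R$ induces a bijection $C_{e,1}\cup C_{e,2}\to C_{e,3}$. If $e$ is a product, $P$ induces a bijection $C_{e,1}\times C_{e,2}\to C_{e,3}$. Thus a countable model yields a solution of $\mathcal E_w$ over $\mathbb N^*$. Conversely, from a solution we obtain a model by adding to the computation table disjoint sets of the appropriate sizes and choosing the bijections. Together with Theorem 10, this gives our main result.

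**Theorem 12.** *The satisfiability problem for $\mathcal{AFC}^3$ is 2‑NExpTime-complete.*

Hardness already holds for the three-variable fluted fragment with counting and reversed atoms, $\mathcal{FLC}^3_{\mathrm{rev}}$ of [13]. The only atoms above that fall outside that language are unary atoms on earlier variables. As in [3], these can be replaced by predicates with one or two dummy arguments, using axioms such as $\forall x_1(\pm U(x_1)\to\forall x_2\,{\pm U'(x_1x_2)})$.

## 7 Counting With Guards

A formula is *guarded* if its quantifiers occur in the forms $\forall\bar x(\gamma\to\psi)$, $\exists\bar x(\gamma\wedge\psi)$ and $Qx(\gamma\wedge\psi)$. Here $Q$ is a counting quantifier and $\gamma$ is an atom containing all free variables of $\psi$. Below, the guard of every counting quantifier has at least two variables, so the result does not depend on allowing global counting.

A fourth variable allows the degrees of two neighbouring elements to be compared, as in [13]. The comparison there quantifies universally over unguarded triples. We observe that along a path with unique successors and predecessors, guarded existential quantification is enough.

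Consider a counter machine with initial state $q_0$, all counters initially zero, and a final state $q_f$ without outgoing transitions. A transition increments a counter, decrements a positive counter, or tests a counter for zero.

An element $y$ will represent one step. The values of counter $i$ before and after the step are the numbers of elements $x$ with $I_i(yx)$ and with $O_i(yx)$, respectively. Each transition $\delta$ is described by a guarded two-variable formula $\theta_\delta(y)$. An increment of counter $i$ is expressed by
$$\forall x\big(I_i(yx)\to O_i(yx)\big)\wedge\exists_{[=1]}x\big(O_i(yx)\wedge\neg I_i(yx)\big).$$
A decrement exchanges $I_i$ and $O_i$. A zero test says that both sets are empty. For the other counters, $\theta_\delta$ states both inclusions.

Let $\chi$ be the conjunction of the following, for all counters $i$, states $q\ne q_f$, and transitions $\delta$, where $q'$ is the state that $\delta$ enters:

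$$\begin{aligned}
&\exists y\Big(\mathit{Start}(y)\wedge Q_{q_0}(y)\wedge\bigwedge_i\neg\exists x\,I_i(yx)\Big),\qquad
\forall y\Big(Q_q(y)\to\bigvee_{\delta\text{ leaving }q}T_\delta(y)\Big),\\
&\forall y\Big(T_\delta(y)\to\theta_\delta(y)\wedge\exists_{[=1]}z\,\mathit{Next}(yz)\wedge\forall z\big(\mathit{Next}(yz)\to Q_{q'}(z)\wedge\mathit{Later}(z)\big)\Big),\\
&\forall z\Big(\mathit{Later}(z)\to\neg\mathit{Start}(z)\wedge\exists_{[=1]}y\,\mathit{Next}(yz)\Big),\\
&\forall xy\Big(O_i(yx)\to\exists z\big(A_i(xyz)\wedge\mathit{Next}(yz)\wedge\exists_{[=1]}w\,(S_i(xyzw)\wedge I_i(zw))\big)\Big),\\
&\forall wz\Big(I_i(zw)\to\exists y\big(B_i(wzy)\wedge\mathit{Next}(yz)\wedge\exists_{[=1]}x\,(S_i(xyzw)\wedge O_i(yx))\big)\Big).
\end{aligned}$$

Each conjunct is guarded and, with variables numbered in the order of quantification, lies in $\mathcal{AFC}^4$.

**Lemma 13.** *The sentence $\chi$ has a finite model if and only if the machine has a run reaching $q_f$. The sentence $\chi\wedge\neg\exists y\,Q_{q_f}(y)$ is satisfiable if and only if the machine has an infinite run.*

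*Proof.* Given a run of either sort, take one element for each configuration, joined in order by $\mathit{Next}$, and further elements $1,2,\dots$ as required by the counter values. Represent the value $n$ by $\{1,\dots,n\}$, and leave each $O_i$ empty at a final configuration. Whenever $\mathit{Next}(yz)$ and $O_i(yx)$ hold, make $A_i(xyz)$, $B_i(xzy)$ and $S_i(xyzx)$ true. With the evident unary predicates this is a model, and it is finite if the run is.

Conversely, in a model take a witness $y_0$ of the first conjunct. Suppose $y_j$ has been reached in a state $q\ne q_f$. Choose $\delta$ leaving $q$ with $T_\delta(y_j)$, and let $y_{j+1}$ be the unique successor of $y_j$. Then $y_j$ is the unique predecessor of $y_{j+1}$.

The last two conjuncts therefore make $S_i(\cdot,y_j,y_{j+1},\cdot)$ a bijection from the $O_i$-set of $y_j$ to the $I_i$-set of $y_{j+1}$. So $y_0,y_1,\dots$ describes a run, which either reaches $q_f$ or is infinite. Its elements are distinct, because predecessors are unique and no later element satisfies $\mathit{Start}$. In a finite model the run must reach $q_f$. If $Q_{q_f}$ is empty, it must be infinite. ∎

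Deterministic machines now give $\Sigma^0_1$-hardness of finite satisfiability and $\Pi^0_1$-hardness of general satisfiability.

With periodic counting we can also allow a transition that sets counter $i$ to an arbitrary natural number, described by $\exists_{[0^{+1}]}x\,O_i(yx)$. The proof of Lemma 13 is unchanged. Such a machine can guess the successive entries of a branch through a recursive subtree of $\mathbb N^{<\omega}$, halting if it leaves the tree. Hence the existence of an infinite run is $\Sigma^1_1$-hard. The matching upper bounds hold even without guards [13].

**Theorem 14.** *For every $k\ge4$, finite and general satisfiability for guarded $\mathcal{AFC}^k$ are $\Sigma^0_1$-complete and $\Pi^0_1$-complete, respectively. For guarded $\mathcal{AFPC}^k$ they are $\Sigma^0_1$-complete and $\Sigma^1_1$-complete.*

## 8 Discussion

The proofs explain why the boundary lies between three and four variables. With three, an element imposes semilinear constraints on its own degrees only. Multiplication arises from counting the pairs in finite sets, and the infinite part of a model can be rebuilt from finitely many templates. Threshold counting can force only sets of triply exponential size to stay finite, which gives decidability. Periodic counting can declare any set finite, which gives Hilbert's tenth problem but nothing harder. With four variables, a degree can be passed from an element to its neighbour, even under guards.

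We have not settled the following questions about the three-variable guarded adjacent fragment.

1. What is the exact complexity of its satisfiability problem with counting? Theorem 10 gives an upper bound.
2. If the guards of counting quantifiers must contain at least two variables, what is the complexity of finite satisfiability, and of satisfiability with periodic counting?

## A Preliminaries

*Proof of Lemma 1.* Take a subformula $Qx_{k+1}\,\gamma$ with $\gamma$ quantifier-free. Replace it by $p(x_1\cdots x_k)$ for a fresh predicate $p$, and add the axiom
$$\forall x_1\cdots x_k\big(p(x_1\cdots x_k)\leftrightarrow Qx_{k+1}\,\gamma\big).$$
This preserves satisfiability. Increase all indices in the axiom by $2-k$ and add vacuous universal quantifiers. Repeat until the original sentence has become a Boolean combination $\beta$ of proposition letters. The result has the form (1).

Now suppose that every $Q_h$ is a threshold quantifier. We may assume that all thresholds are positive, since $\exists_{[\ge0]}x\,\gamma$ is valid. For each conjunct $\forall x_1x_2(\alpha\leftrightarrow\exists_{[\ge n]}x_3\,\gamma)$, take fresh ternary predicates $f$ and $f'$. Add $f(x_1x_2x_3)\to\gamma$ and $\neg\alpha\wedge\gamma\to f'(x_1x_2x_3)$ to $\beta$. Replace the conjunct by the two counting conjuncts of (2) in which $(\alpha_h,n_h,f_h)$ is $(\alpha,n,f)$ and $(\bot,n-1,f')$.

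The new sentence entails the old one. Conversely, expand a model of the old sentence as follows. Where $\alpha$ holds, let $f$ select $n$ witnesses of $\gamma$ and let $f'$ be empty. Elsewhere, let $f$ be empty and let $f'$ select all witnesses of $\gamma$. ∎
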